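\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Cb}{C_{\mathrm{bef}}}
\newcommand{\Ce}{C_{\mathrm{end}}}
\newcommand{\Se}{S_{\mathrm{end}}}
\newcommand{\Hot}{\mathsf{Hot}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bD}{\mathbf{D}}

\title{Tight Cell-Probe Bounds for Dynamic Dictionaries\\ in External Memory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dictionary stores up to $n$ key-value pairs under insertions, deletions and queries. Li, Liang, Yu and Zhou proved tight time lower bounds for dictionaries whose space is very close to the information-theoretic optimum $\OPT$, when a memory cell holds $O(1)$ pairs. Storage systems work in a different regime: they transfer blocks of $B\gg1$ pairs, and often keep a constant fraction of their space in reserve.

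We determine the trade-off between space and update time for such blocks, from $O(1)$ blocks of redundancy up to linear redundancy. For polynomial universes and $v$-bit values with $\log^2n\le v\le B$, the optimal amortized update cost in space $(1+\eps)\OPT$ is
\[
\Theta\left(\min\left\{\frac1{\eps B},\ \log_B\frac1\eps\right\}\right).
\]
The lower bound holds in the cell-probe model, for arbitrary encodings and regardless of the query time. For $\eps\gg1/B$ we also obtain the leading constant: under random overwrites, no encoding has asymptotically smaller write amplification than a circular log. Finally, we extend the $\Omega(\log^*n)$ lower bound to all cell sizes and to small universes.
\end{abstract}

\section{Introduction}

A dictionary maintains at most $n$ \emph{records}, each consisting of a distinct key in $[U]$ and a $v$-bit value. An update inserts a record, or deletes a record given its key. A query returns the value of a key or reports that the key is absent. Any dictionary needs
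\[
\OPT=\log\binom Un+nv
\]
bits, and the space it uses beyond this is its \emph{redundancy} $R$. A record carries about $q=v+\log(U/n)$ bits of information, so a $w$-bit cell has room for about $B=w/q$ records.

The case $B=O(1)$ is well understood. Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu~\cite{BFKKL} achieve time $O(k)$ with redundancy $O(n\log^{(k)}n)$. Li, Liang, Yu and Zhou~\cite{LLYZ} proved a matching cell-probe lower bound for $U=n^{1+\Theta(1)}$, together with an $\Omega(\log(n/R))$ bound for $R<n$. With long values, their bounds apply to the update time alone. Recent work extends their method to superpolynomial universes~\cite{DA,Dom}, still with $O(1)$ records per cell.

This method loses a factor of $B$ when cells are wider, and it says nothing when the redundancy is a constant fraction of the space. Both situations are normal in external memory. There, a log-structured store~\cite{RO} with a spare $\eps$-fraction of space rewrites $\Theta(1/\eps)$ old records for every new one, a cost known as \emph{write amplification}. The belief that such costs are unavoidable is part of the informal RUM conjecture in databases~\cite{RUM}. The standard analyses~\cite{Rob,Des} treat records as indivisible objects. The known cell-probe lower bounds for external hashing~\cite{VZ,IP} allow any encoding, but they trade updates against queries rather than against space.

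We determine the trade-off between space and update time without any assumption on the encoding.

\begin{theorem}\label{thm:main}
Let $3n\le U\le n^{O(1)}$, $\log^2n\le v\le B$, and $c_0B/n\le\eps\le1/2$, where $c_0$ is a large constant. In the cell-probe model, the optimal expected amortized update cost of a dictionary with redundancy $\eps\cdot\OPT$ is
\[
\Theta\left(\min\left\{\frac1{\eps B},\ \log_B\frac1\eps\right\}\right).
\]
The lower bound holds regardless of the query time. The bound $O(\log_B(1/\eps))$ for $\eps\le1/B$ is attained for queries as well.
\end{theorem}

Thus the behavior changes at one spare record per block. Above this threshold, halving the redundancy doubles the update cost. Below it, every $\Theta(1)$ additional probes divide the redundancy by $B$.

Above the threshold we can identify the leading constant. An \emph{overwrite} deletes a uniformly random stored key and reinserts it with a fresh uniform value. The write amplification is the long-run expected number of cell writes per overwrite, multiplied by $w/v$. Define $A(\eps)$ by
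\begin{equation}\label{eq:A}
A(\eps)=\frac1{1-e^{-\tau}},\qquad\text{where}\quad\frac{\tau}{1-e^{-\tau}}=1+\eps .
\end{equation}
This is the classical write amplification of a circular log with negligible metadata~\cite{Rob,Des}. The log wraps around every $\tau n$ overwrites, and an $e^{-\tau}$-fraction of the records it then meets must be copied. One has $A(\eps)=1/(2\eps)+O(1)$.

\begin{theorem}\label{thm:wa}
Suppose $\log U=o(v)$, $\eps\le1/2$ and $\eps B\to\infty$. Every dictionary with redundancy $\eps\cdot\OPT$ and a cache of $o(nv)$ bits has write amplification at least $(1-o(1))A(\eps)$, even if all reads are free.
\end{theorem}

To our knowledge, this is the first cell-probe trade-off between space and update time that holds at linear redundancy. It is observed in~\cite{LLYZ} that a \emph{superconstant} bound in this regime would imply superlinear RAM lower bounds. Our result avoids that barrier because, with wide cells, the costs of interest lie between $1/B$ and $1$.

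Our lower bound for small redundancy applies to every cell size, and also to dictionaries without values.

\begin{theorem}\label{thm:general}
Let $U\ge3n$, $v\ge0$ and $w\ge\lceil\log U\rceil+v$. If a dictionary has redundancy $R$ and expected amortized cost $t$ per update or query, then
\begin{enumerate}
\item $t+1=\Omega\bigl(\log^*n-\log^*(B+R/n)\bigr)$;
\item $t+1=\Omega\bigl(\Lambda/\log(B+\Lambda+1)\bigr)$ if $R<n$, where $\Lambda=\min\{q,\log(n/R)\}$.
\end{enumerate}
If $v\ge\max\{\log^2n,\log U\}$, both bounds hold for the update cost alone.
\end{theorem}

For $B=O(1)$, the first part is the main theorem of~\cite{LLYZ}. It also covers the universes $U=n^{1+o(1)}$ that were left open there. Take $v=0$ and $w=\Theta(\log n)$. Then constant time with $O(n)$ redundancy requires $\log(U/n)=O(\log n/\log^{(j)}n)$ for some constant $j$. This is exactly the range in which~\cite{BFKKL} achieves it.

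\paragraph{Earlier ideas used here.}
Our hard distribution, the counting of repeated probes over many scales, and the comparison of a simulated segment with the final memory all come from~\cite{LLYZ}, which builds on information transfer~\cite{PD}. That paper also uses a mixed memory state and a separating filter. Drawing conditionally independent copies is a standard information-theoretic device~\cite{ZY}. Theorem~\ref{thm:wa} rests on a robust version of the usual proof of Shearer's inequality. The closest result we know is Luby's bound on repair traffic in distributed storage~\cite{Luby}, where storage nodes fail and the data never changes. Our upper bound combines spillover encodings~\cite{Pat}, adapters~\cite{DS}, and the use of canonical matchings as in~\cite{BG}.

\section{Technical Overview}

\subsection{Small Redundancy}

A dictionary with little redundancy cannot remember the order of its updates. Divide a run into segments of $k$ deletions and $k$ insertions, and suppose that different segments seldom probe the same cell. A guess for a segment can then be tested by simulating it and comparing the result with the final memory. Since the order is forgotten, many guesses must pass.

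In~\cite{LLYZ}, the contradiction is that two very different sets of insertions rarely pass together. This fails for wide cells. All $k$ insertions can go into $k/B$ buffer cells that later segments reuse, and leave no trace elsewhere.

We guess the \emph{deletions} instead. They leave holes, which must be refilled with new records or with data from the shared cells. Those cells may hold $Bk$ records, enough to serve $B$ disjoint guesses, so two guesses give no contradiction. We therefore consider $K\gg B$ guesses with the same shared cells. If all of them pass, the final memory repeats the same information many times and can be compressed. Drawing the guesses as conditionally independent copies of the true segment gives each of them the correct distribution.

\subsection{Linear Redundancy}

For large $\eps$ we use a different argument. Consider the cells that will stay untouched for a while. Every overwrite turns a $1/n$-fraction of what they know about the current values into information about dead values. All of this must fit in the redundancy.

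The difficulty is that the dictionary chooses which cells to rewrite after seeing the updates. But there are only $O(n/B)$ cells, so this choice is worth only about $n/B$ bits. When $\eps\gg1/B$, it has negligible correlation with $\eps n$ random overwrites. The resulting recurrence has the circular log as its extremal solution.

\section{Hard Distribution and Proof of Main Theorem}\label{sec:hard}

The memory consists of $N$ cells of $w\ge\lceil\log U\rceil+v$ bits and a cache of $M$ bits. Redundancy $R$ means that $Nw+M\le\OPT+R$ and $M\le R$. We may assume $1\le R\le\OPT$, so $N\le2n$ and $N=O(n/B)$. Reading or writing a cell costs one probe. The cache, computation within an operation, and a read-only random tape are free. Nothing else is retained between operations, and answers are always correct.

Costs are amortized over fixed sequences of at least $n/2$ operations, starting from a full dictionary. Logarithms are binary and $n$ is sufficiently large. We use two elementary facts throughout.

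\begin{fact}\label{f:red}
Fix the random tape. If the content $S$ is a uniformly random set of $n$ records and $C$ is the memory state, then $H(C\mid S)\le R$.
\end{fact}

This holds because $C$ determines $S$ and $H(S)=\OPT$.

\begin{fact}\label{f:set}
For $0<\rho\le1/2$, a subset $E$ of a known set $G$ has a prefix-free encoding of length at most $|E|\log(1/\rho)+2\rho|G|+1$. For random sets, $H(E\mid G)\le\E|E|\log(1/\rho)+2\rho\,\E|G|$.
\end{fact}

This follows by coding against the product distribution of density $\rho$.

\paragraph{Hard distribution.}
Let $n'$ be the largest power of two that is at most $n/2$. Sample $n+n'$ records with uniformly random distinct keys and independent uniform values. Fill the dictionary with the first $n$. Then perform $n'$ \emph{meta-operations}, each of which deletes a uniformly random surviving initial record and inserts the next unused record. Between meta-operations the content is uniform, so Fact~\ref{f:red} applies.

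We treat two settings together.
\begin{itemize}
\item \emph{With queries.} Every deletion is preceded by a query to its key. Put $g=q$.
\item \emph{Update-only.} There are no queries, and $v\ge\max\{\log^2n,\log U\}$. Put $g=\log n$, and note that $q\le2v$.
\end{itemize}
Fix a tape on which the expected total cost is at most $3tn'$, and put $\theta=6t+1$.

A \emph{window} consists of $m=\lambda k$ consecutive meta-operations, divided into $\lambda$ \emph{segments} of length $k$. Its \emph{cost} is the number of pairs of successive probes to one cell that fall in two different segments of the window.

\begin{lemma}[Outer Lemma]\label{lem:outer}
There is a constant $c$ such that the following holds. Let $\lambda$ be a power of four, and suppose that
\begin{enumerate}
\item[(a)] $\sqrt\lambda\ge c(B+\theta)$;
\item[(b)] $cR\le m\log\lambda$ and $cR\le kq$;
\item[(c)] $c\,\theta\log\lambda\le g$.
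\end{enumerate}
If a window makes at most $\theta m$ probes in expectation, its expected cost is at least $m/1000$.
\end{lemma}

We prove the lemma in Sections~\ref{sec:outer} and~\ref{sec:inner}. We first derive the theorems from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
A \emph{level} is a pair $(\lambda,k)$ of powers of two, with $\lambda k\le n'$, to which the lemma applies. It partitions the sequence into windows. At least half of them make at most $\theta m$ probes in expectation, so the expected costs in a level sum to at least $n'/2000$.

Suppose we have $h$ levels and, for any two, the windows of one are no longer than the segments of the other. Then no pair of probes is counted twice. Hence $3tn'\ge hn'/2000$, and $\theta=\Omega(h+1)$.

For part 2, take the least $\lambda$ allowed by (a). If (c) fails, then $\theta=\Omega(g/\log\lambda)$. Otherwise, let $k_0$ be the least power of two that is at least $cR$, and use $k=k_0,\lambda k_0,\lambda^2k_0,\ldots$. This gives $\log(n/R)/\log\lambda-O(1)$ levels. In both cases $\theta=\Omega(\Lambda/\log(B+\theta))$. Part 2 follows, since it is trivial when $\theta>\Lambda$.

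For part 1, we may assume $B\le\sqrt{\log n}$, as otherwise the bound is trivial. Then $g\ge\sqrt{\log n}$. Let $\lambda_0$ be the least power of four with $\sqrt{\lambda_0}\ge c(B+\theta+R/n)$. For $j\ge1$ put
\[
\lambda_j=4^{\lambda_{j-1}^3},\qquad m_j=n'/\lambda_{j-1}^2,\qquad k_j=m_j/\lambda_j\ge m_{j+1}.
\]
Use every $j\ge1$ with $\lambda_j^3\le\sqrt{\log n}$. Condition (a) is immediate. Condition (b) holds because $m_j\log\lambda_j=2n'\lambda_{j-1}$ and $k_jq\ge n'\lambda_j$. Condition (c) holds because $c\theta\log\lambda_j\le\lambda_j^2\le g$.

Since $\log^*\lambda_j\le\log^*\lambda_{j-1}+2$, we obtain $\theta=\Omega(\log^*n-\log^*\lambda_0)$. Finally, $\log^*\lambda_0\le\log^*(B+R/n)+O(\theta)$, which proves part 1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:linear} below gives $t=\Omega(\min\{1,1/(\eps B)\})$. This is the claimed lower bound for $\eps\ge1/B$.

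For $\eps\le1/B$ it gives $t=\Omega(1)$. Moreover, $n/R=\Omega(1/(\eps B))$ because $v\le B$. The update-only form of Theorem~\ref{thm:general}, in which $\Lambda\le\log n\le B$, now yields
\[
t=\Omega\left(1+\log_B\frac1{\eps B}\right)=\Omega\left(\log_B\frac1\eps\right).
\]
The upper bounds are proved in Section~\ref{sec:upper}.
\end{proof}

\section{Outer Lemma}\label{sec:outer}

Assume, for a contradiction, that the window has expected cost below $m/1000$. Let $\Ce$ be the memory state at its end, and $\Se$ the content.

\subsection{Choosing a Segment}

Let $D_i$ be the set of records deleted in segment $i$, and put $P_i=D_i\cup\dots\cup D_\lambda$. Let $\sigma_i$ be the permutation that gives the deletion order of $D_i$ relative to its sorted order. The variable $Z_i$ consists of
\begin{itemize}
\item the initial records and the whole insertion sequence;
\item all deletions before segment $i$;
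\item the set $P_i$ and the permutations $\sigma_1,\ldots,\sigma_\lambda$.
\end{itemize}
Given $Z_i$, the set $D_i$ is a uniform $k$-subset of $P_i$. Also, $Z_{i+1}$ is equivalent to $(Z_i,D_i)$, and $Z_1$ determines $\Se$. The chain rule and Fact~\ref{f:red} give
\[
\sum_iI(D_i;\Ce\mid Z_i)\le H(\Ce\mid Z_1)\le R.
\]

Let $T_i$ be the set of cells probed in segment $i$. Let $T_i'\subseteq T_i$ contain those probed again in a later segment of the window. Then $\sum_i|T_i'|$ is the cost of the window. Each of the following inequalities fails for fewer than $\lambda/8$ indices:
\begin{equation}\label{eq:choice}
\E|T_i|\le8\theta k,\qquad\E|T_i'|\le k/125,\qquad I(D_i;\Ce\mid Z_i)\le8R/\lambda .
\end{equation}
Fix an $i\le\lambda/2$ that satisfies all three, and drop the subscript.

Let $\Cb$ be the memory state before the segment, which is a function of $Z$. Let $\Delta$ be the set of cells on which $\Cb$ and $\Ce$ differ, so $\E|\Delta|\le\theta m$. Define
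\[
\Hot=T'\cap\Delta,\qquad Y=(Z,\Ce,\Hot).
\]
Fact~\ref{f:set} with $\rho=\lambda^{-2}$ gives $H(\Hot\mid Z,\Ce)\le\frac2{125}k\log\lambda+2k$. By (a), (b) and~\eqref{eq:choice}, for large $c$,
\begin{equation}\label{eq:info}
I(D;Y\mid Z)\le\tfrac1{20}k\log\lambda .
\end{equation}

\subsection{Many Copies of the Segment}

Put $K=\sqrt\lambda$. Given $Y$, draw $D^1,\ldots,D^K$ independently from the conditional distribution of $D$, and let $\cD=\bigcup_jD^j$.

\begin{claim}\label{cl:spread}
$\E|\cD|\ge0.4Kk$.
\end{claim}

\begin{proof}
For $x\in P$, let $p_x=\Pr[x\in D\mid Y]$. Call $x$ \emph{popular} if $p_x>1/K$. At most $Kk$ records are popular. Let $f$ be the expected number of popular records in $D$. Applying Fact~\ref{f:set} with $\rho=1/K$ to the popular records, and with $\rho=1/\lambda$ to the others, gives
\[
H(D\mid Y)\le(k-f/2)\log\lambda+4k.
\]
Since $|P|\ge m/2$, we have $H(D\mid Z)\ge k\log(\lambda/2)$. Together with~\eqref{eq:info}, this yields $f\le k/10+10k/\log\lambda\le k/5$.

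A record that is not popular lies in $\cD$ with conditional probability $1-(1-p_x)^K\ge Kp_x/2$. Hence $\E|\cD|\ge K(k-f)/2\ge0.4Kk$.
\end{proof}

The next lemma contradicts Claim~\ref{cl:spread}, and so completes the proof of Lemma~\ref{lem:outer}.

\begin{lemma}[Inner Lemma]\label{lem:inner}
Under (a)--(c) and~\eqref{eq:choice}, we have $\E|\cD|=O(Kk/c)$, where the hidden constant does not depend on $c$.
\end{lemma}

\section{Inner Lemma}\label{sec:inner}

\subsection{The Mixed State}

Run the segment from $\Cb$ with $D^j$ in place of $D$, keeping the order $\sigma$ and the insertions. Let $T^j$ be the set of probed cells and $C^j$ the resulting state. The pair $(Y,D^j)$ has the same distribution as $(Y,D)$. Therefore $\E|T^j|\le8\theta k$, and with probability one,
\begin{equation}\label{eq:agree}
\Hot\subseteq T^j,\qquad C^j\text{ and }\Ce\text{ agree on }(T^j\cap\Delta)\setminus\Hot .
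\end{equation}

Let $T^*=\bigcup_jT^j$. Let $\Gamma$ be the restriction of $\Cb$ to $T^*$ and the cache. The \emph{mixed state} $X$ equals $\Cb$ on $T^*$ and the cache, and equals $\Ce$ elsewhere.

The \emph{patch} says, for each cell of $T^*$, whether it lies outside $\Delta$, in $\Delta\setminus\Hot$, or in $\Hot$. It also lists the final contents of $\Hot$ and of the cache. Write $\bD$ for the list of key sets of $D^1,\ldots,D^K$.

\begin{claim}\label{cl:mixed}
Given $\sigma$ and $\bD$, one can recover $\Ce$ and $\Gamma$ from $X$, the $k$ inserted records, and the patch. These have total expected length at most
\[
\OPT+2R+2kw+16\theta Kk.
\]
\end{claim}

\begin{proof}
Simulate each of the $K$ runs separately, starting from $X$. Each sees the same contents as it would in $\Cb$. This reveals $T^*$, $\Gamma$, and each $C^j$ on $T^j$.

Outside $T^*\cap\Delta$, the states $\Ce$ and $X$ agree. The remaining cells are given by~\eqref{eq:agree} and the patch. The length bound uses $\E|\Hot|\le k$ and $M\le R$.
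\end{proof}

The point is that the term $2kw$ is paid once for all $K$ runs.

We also need a lower bound on the information recovered. Given $\Se$ and $\sigma$, the $m$ keys deleted in the window form a uniform subset of the $U-n\ge U/2$ absent keys, and their values are uniform. Since $\cD$ consists of records deleted in the window, every possible outcome satisfies
\[
\Pr[\Se=s,\ \cD=d\mid\sigma]\le2^{-\OPT}\left(\frac{2m}{U2^v}\right)^{|d|}.
\]
The same holds for the keys of $\cD$ alone, without the factor $2^v$. Consequently,
\begin{align}
H(\Se,\cD\mid\sigma)&\ge\OPT+\E|\cD|\left(q+\log\frac n{2m}\right),\label{eq:low1}\\
H(\Se,\bD\mid\sigma)&\ge\OPT+\E|\cD|\log\frac U{2m}.\label{eq:low2}
\end{align}

\subsection{The Setting with Queries}

We encode $(\Se,\cD)$ for a decoder who knows $\sigma$.
\begin{enumerate}
\item Send $X$ and the $k$ inserted records.

\item Send a set $G\supseteq T^*$ of cells that is disjoint from $\Delta\setminus T^*$. For this, use a public sequence of independent random sets of density $\lambda^{-2}$, and send the index of the first suitable one. A set is suitable with probability $\pi$, where
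\[
\log(1/\pi)\le2|T^*|\log\lambda+2|\Delta|/\lambda^2 .
\]
The Elias gamma code of the index has expected length at most $2\E\log(1/\pi)+1=O(\theta Kk\log\lambda)$. Note that $X$ and $\Cb$ agree on $G$.

\item The decoder simulates the segment from $X$ for every set of $k$ keys. It abandons a run as soon as a probe leaves $G$ or a query reports an absent key. Let $\mathcal K$ be the set of records returned by queries in the completed runs.

Every completed run is a legal run from $\Cb$. Thus $\mathcal K$ contains only records stored in $\Cb$ or inserted in the segment, and $|\mathcal K|\le2n$. The runs for $D^1,\ldots,D^K$ all complete, so $\cD\subseteq\mathcal K$.

\item Send $\cD$ as a subset of $\mathcal K$, using Fact~\ref{f:set} with $\rho=k/n$. Then send each $D^j$ as a subset of $\cD$, with $\rho=1/K$. This takes $|\cD|\log(n/k)+O(Kk\log\lambda)$ bits.

\item Send the patch. By Claim~\ref{cl:mixed}, the decoder recovers $\Ce$ and hence $\Se$.
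\end{enumerate}
Compare the expected length with~\eqref{eq:low1}, using $m=\lambda k$ and $|\cD|\le Kk$. We get
\[
q\,\E|\cD|\le2R+2kw+O(\theta Kk\log\lambda).
\]
Each term on the right is $O(Kkq/c)$, by (b), (a) and (c) respectively. This proves Lemma~\ref{lem:inner} in the setting with queries.

\subsection{The Update-Only Setting}

Without queries, a run need not reveal the values it deletes. We show that $\Gamma$ must nevertheless carry about that much information.

First we bound its entropy from above. Describing the union of the key sets, and then each set within the union, gives
\[
H(\bD\mid\sigma)\le\E|\cD|\log(U/k)+O(Kk\log\lambda).
\]
By~\eqref{eq:low2}, it follows that $H(\Ce\mid\bD,\sigma)\ge\OPT-O(Kk\log\lambda)$. Claim~\ref{cl:mixed} then yields
\begin{equation}\label{eq:gamma}
H(\Gamma\mid\Ce,\bD,\sigma)\le2R+2kw+O(\theta Kk\log\lambda).
\end{equation}

Let $W$ be the values of the records in $P$, and let $Z^-$ be $Z$ with these values removed. Then $W$ is uniform and independent of $Z^-$, and $Z^-$ determines $\Se$. For $\cG\subseteq[K]$, define:
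\begin{itemize}
\item $J_\cG$: the key set of $D^j$ and the address set $T^j$, for every $j\in\cG$;
\item $O_\cG$: the contents in $\Cb$ of the cells outside $\bigcup_{j\in\cG}T^j$;
\item $V_\cG$: the variables $Z^-$ and $J_\cG$, and the part of $W$ outside $\bigcup_{j\in\cG}D^j$.
\end{itemize}
By Fact~\ref{f:set} and $N,\lambda\le2n$, we have $H(J_\cG\mid Z^-)\le|\cG|\beta$ for some $\beta=O(\theta k\log n)$. Thus, given $(Z^-,J_\cG)$, the entropy of $W$ is within $|\cG|\beta$ of its length. By the chain rule, the same is true of any part of $W$ selected by $J_\cG$, conditioned on a disjoint such part.

\begin{claim}\label{cl:outside}
$H(O_{[K]}\mid V_{[K]})\le KR+K\beta\log K$.
\end{claim}

\begin{proof}
Write $e(\cG)=H(O_\cG\mid V_\cG)$. The variable $O_{\{j\}}$ is a part of $C^j$, and $V_{\{j\}}$ determines the content stored in $C^j$. So $e(\{j\})\le R$ by Fact~\ref{f:red}.

Let $\cG$ be the disjoint union of $\cG_1$ and $\cG_2$. Let $W_1$ be the values deleted by some run of $\cG_1$ and by no run of $\cG_2$, and define $W_2$ symmetrically. The pair $(V_\cG,W_2)$ determines $V_{\cG_1}$, and $O_\cG$ is a known part of $O_{\cG_1}$. Hence $H(O_\cG\mid V_\cG,W_2)\le e(\cG_1)$. Likewise, $H(O_\cG\mid V_\cG,W_1)\le e(\cG_2)$.

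By the remark before the claim, $I(W_1;W_2\mid V_\cG)\le|\cG|\beta$. Apply the inequality
\[
H(O)\le H(O\mid W_1)+H(O\mid W_2)+I(W_1;W_2),
\]
conditioned on $V_\cG$. It gives $e(\cG)\le e(\cG_1)+e(\cG_2)+|\cG|\beta$. Since $K$ is a power of two, the claim follows by merging along a balanced binary tree.
\end{proof}

Put $V=V_{[K]}$. Since $H(\Ce\mid Z^-)\le R$, we have
\[
H(W\mid V,\Ce)\ge v\,\E|\cD|-K\beta-R.
\]
On the other hand, $\Gamma$ and $O_{[K]}$ together form $\Cb$, which determines $W$. So the left side is at most the sum of the bounds in~\eqref{eq:gamma} and Claim~\ref{cl:outside}. Therefore
\[
v\,\E|\cD|\le(K+3)R+2kw+O(\theta Kk\log\lambda\log n).
\]
Each term on the right is $O(Kkv/c)$, by (a)--(c), $q\le2v$ and $v\ge\log^2n$. This completes the proof of Lemma~\ref{lem:inner}.

\section{Lower Bound for Linear Redundancy}\label{sec:linear}

Start from a uniformly random full dictionary with key set $S$, and perform random overwrites. Let $a$ be the write amplification, defined as a limit superior over the number of overwrites. We may assume that it is finite.

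Choose $\tau>0$, an integer $L\ge1$, and $\eta\in(0,1]$. Put $\delta=\tau/L$. Cut the sequence into \emph{epochs} whose lengths are independent Poisson variables of mean $\delta n$. In an epoch, each key is overwritten independently with probability $p=1-e^{-\delta}$.

\subsection{Information in Untouched Cells}

Fix the random tape and $L$ consecutive epochs. Number them \emph{backwards} from $1$ to $L$, and let $C$ be the memory state at the end of epoch $1$. We use the following notation.
\begin{itemize}
\item $W^0$ is the final vector of values, and $W^j$ is the vector just before epoch $j$.
\item $D_j$ is the set of keys overwritten in epoch $j$. The restrictions of $W^j$ and $W^{j-1}$ to $D_j$ are the old values $O_j$ and the fresh values $F_j$.
\item $J_j$ is the set of cells written in epochs $1,\ldots,j$. The list $J=(J_1,\ldots,J_L)$ has at most $2^h$ possible values, where $h=N\log(L+1)$.
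\item $Y_j$ consists of $S$, $J$, and the contents of the cells outside $J_j$. These contents are the same before epoch $j$ as in $C$.
\end{itemize}
Put $\Phi_j=H(W^j\mid Y_j)$ and $\gamma=\eta pnv+2pn+2vh/\eta$.

\begin{claim}\label{cl:decay}
$H(O_j\mid W^{j-1},D_j,Y_j)\le p\Phi_j+\gamma$.
\end{claim}

\begin{proof}
For $x\in S$, let $\pi_x$ be the conditional distribution of $W^j_x$ given $Y_j$ and the entries of $W^j$ at smaller keys. On conditions of probability zero, define it arbitrarily. Put
\[
b_x=-\log\left(\tfrac12\pi_x(W^j_x)+\tfrac122^{-v}\right)\in[0,v+1].
\]
The chain rule gives $\E\sum_{x\in S}b_x\le\Phi_j+n$.

The vectors $W^j$ and $W^{j-1}$ agree outside $D_j$. We can therefore code $O_j$ in key order against these mixtures, and the entropy in the claim is at most $\E\sum_{x\in D_j}b_x$.

Condition on everything before epoch $j$. For each \emph{fixed} candidate value of $J$, the numbers $b_x$ are constants, while $D_j$ is a random set of density $p$. By convexity of the exponential, the variable
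\[
Q_J=\frac1{v+1}\left(\eta\sum_{x\in D_j}b_x-(e^\eta-1)p\sum_{x\in S}b_x\right)
\]
satisfies $\E e^{Q_J}\le1$. Hence $\E\max_JQ_J\le\ln2^h\le h$, which also bounds the expectation at the true value of $J$. Using $e^\eta-1\le\eta+\eta^2$ and $\Phi_j\le nv$, we obtain
\[
\E\sum_{x\in D_j}b_x\le(1+\eta)p(\Phi_j+n)+(v+1)h/\eta\le p\Phi_j+\gamma.\qedhere
\]
\end{proof}

Define $G_\ell=\sum_{j\le\ell}p(nv-\Phi_j)$. Up to the error terms, this is a lower bound on the information that $C$ retains about dead values.

\begin{claim}\label{cl:two}
For $1\le\ell\le L$,
\[
G_\ell\le R+h+L\gamma\qquad\text{and}\qquad G_\ell+\Phi_\ell\le w\,\E|J_\ell|+M+h+L\gamma .
\]
\end{claim}

\begin{proof}
Let $D$, $O$ and $F$ denote the lists over epochs $1,\ldots,\ell$. The pair $(C,J)$ determines $W^0$ and every $Y_j$. Also, $(W^{j-1},D_j,O_j)$ determines $W^j$. Decoding backwards in time with Claim~\ref{cl:decay} gives
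\begin{equation}\label{eq:back}
H(O\mid C,J,D)\le\ell pnv-G_\ell+L\gamma .
\end{equation}
Given $(S,W^0,D)$, the old values are independent and uniform, so they have entropy $\ell pnv$. Revealing $C$ and $J$ removes at most $R+h$ bits. This proves the first inequality.

For the second, $(C,D,O)$ determines $(W^\ell,F)$, and $H(C\mid Y_\ell)\le w\,\E|J_\ell|+M$. By~\eqref{eq:back},
\[
H(W^\ell,F\mid Y_\ell,D)\le w\,\E|J_\ell|+M+\ell pnv-G_\ell+L\gamma .
\]
The pair $(W^\ell,Y_\ell)$ is a function of $J$ and the history before epoch $\ell$. Given that history, $(D,F)$ has entropy $H(D\mid S)+\ell pnv$. Therefore
\begin{align*}
H(W^\ell,F\mid Y_\ell,D)&=\Phi_\ell+H(D,F\mid W^\ell,Y_\ell)-H(D\mid Y_\ell)\\
&\ge\Phi_\ell+\ell pnv-h.
\end{align*}
Comparing the two bounds proves the claim.
\end{proof}

\subsection{Solving the Recurrence}

Divide by $nv$, and write
\[
g_\ell=\frac{G_\ell}{nv},\quad x_\ell=\frac{w\,\E|J_\ell|}{nv},\quad\eps'=\frac R{nv},\quad\mu=\frac M{nv},\quad\xi=\frac{h+L\gamma}{nv}.
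\]
Since $N=O(n/B)$,
\begin{equation}\label{eq:xi}
\xi\le\left(\eta+\frac2v\right)\tau+O\left(\frac{L\log(L+1)}{\eta B}\right).
\end{equation}

The second inequality of Claim~\ref{cl:two} gives $g_\ell-g_{\ell-1}\ge p(1+g_\ell-x_\ell-\mu-\xi)$. Equivalently,
\[
e^{-\delta}g_\ell-g_{\ell-1}\ge p(1-\mu-\xi-x_\ell).
\]
Multiply by $e^{-\delta(\ell-1)}$ and sum over $\ell$. With the first inequality of Claim~\ref{cl:two}, this yields
\[
\eps'+\xi\ge g_L\ge e^\tau\sum_{\ell=1}^Lpe^{-\delta(\ell-1)}(1-\mu-\xi-x_\ell).
\]

This inequality is linear in the $x_\ell$. Average it over the tape and over the position of the $L$ epochs in an increasingly long run. In the limit, the average of $x_\ell$ is at most $a\ell\delta$. Moreover, $pe^{-\delta(\ell-1)}=\int_{(\ell-1)\delta}^{\ell\delta}e^{-s}\,ds$, and $\ell\delta\le s+\delta$ on this interval. Integrating gives
\begin{equation}\label{eq:master}
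a\bigl(e^\tau-1-\tau+\delta(e^\tau-1)\bigr)\ge(1-\mu-\xi)(e^\tau-1)-\eps'-\xi .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:wa}]
Take $\tau$ from~\eqref{eq:A}. Then $\eps\le\tau\le2\eps$, and
\[
e^\tau-1-\eps=A(\eps)(e^\tau-1-\tau)\ge\tau/2.
\]
We have $\eps'=(1+o(1))\eps$ and $\mu=o(1)$. Since $\eps B\to\infty$, we can let $\eta\to0$ and $L\to\infty$ slowly enough that~\eqref{eq:xi} gives $\xi=o(\tau)$. The left side of~\eqref{eq:master} is then $(1+o(1))a(e^\tau-1-\tau)$. The right side is $(1-o(1))A(\eps)(e^\tau-1-\tau)$.
\end{proof}

\begin{lemma}\label{lem:linear}
Under the assumptions of Theorem~\ref{thm:main}, the update cost is $\Omega(\min\{1,1/(\eps B)\})$.
\end{lemma}

\begin{proof}
Let $\eps^*=\max\{\eps',c_1/B\}$ for a large constant $c_1$. For large $n$ we have $\mu\le\eps^*\le0.6$. Take $L=1$, $\tau=10\eps^*$ and $\eta=1/500$, so that $\xi\le\eps^*/10$ by~\eqref{eq:xi}.

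The right side of~\eqref{eq:master} is at least $3\eps^*-1.1\eps^*$, and the left side is $O(a\tau^2)$. Hence $a=\Omega(1/\eps^*)$. An overwrite consists of two updates, so the update cost is $\Omega(a/B)$.
\end{proof}

\section{Matching Upper Bounds}\label{sec:upper}

We work under the assumptions of Theorem~\ref{thm:main}.

For the bound $O(1/(\eps B))$, store a snapshot of the content in $\OPT+O(1)$ bits. Append updates to a log, buffering one cell in the cache. When the log reaches $R/2$ bits, read everything and write a new snapshot. This costs $O(n/B)$ probes once every $\Omega(\eps n)$ updates. A query reads the whole memory.

The rest of this section proves the other bound.

\begin{lemma}\label{lem:tree}
There is a dictionary with redundancy $\eps\cdot\OPT$ in which every operation makes $O(1+\log_B(1/\eps))$ probes in expectation.
\end{lemma}

\subsection{Adapters}

We need to place a set of $s\le n^{O(1)}$ items in positions $1,\ldots,s$ so that the placement changes little with the set. Fix a uniformly random order on all item-position pairs. Scan the relevant pairs in this order, and match a pair whenever both of its ends are free. We call this placement an \emph{adapter}.

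\begin{claim}\label{cl:adapter}
Adding one item and one position changes $O(\log n)$ matched pairs in expectation.
\end{claim}

\begin{proof}
Run the two scans together. Their sets of free vertices initially differ in two vertices. A pair matched in only one scan removes a vertex from this difference and adds at most one. So the difference never exceeds two.

Suppose $j$ vertices are free in both scans. The next pair matched in either scan is uniform among $\Omega(j^2)$ pairs, of which $O(j+1)$ are free in only one scan. Each matching step decreases $j$, except for at most one step that eliminates the difference. The expected number of pairs matched in only one scan is thus $1+\sum_jO(1/(j+1))=O(\log n)$.
\end{proof}

\subsection{Encoding}

Put $b=\lceil\log n\rceil$. A \emph{chunk} has $\omega=bv$ bits. Let $F=\lfloor w/(4\omega)\rfloor\ge B^{1/3}$.

Randomly permute the universe and split it evenly into $\lfloor n/(120b)\rfloor$ \emph{buckets}. Split the buckets evenly into $\max\{1,\lfloor n(\eps/B)^3\rfloor\}$ \emph{groups}. Over the buckets of each group, build a tree with degrees between $2$ and $F$ and height $O(1+\log_B(1/\eps))$.

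The \emph{weight} of a bucket is the larger of $11b$ and its number of records. The weight of an internal node is the sum of the weights of its children. If a node $u$ covers $U_u$ possible keys, define
\[
Z_u(k)=\binom{U_u}k2^{kv}.
\]

A node with $f$ children owns a \emph{header} of $4f$ chunks at a fixed address. A header spans $O(1)$ cells. Let $h_u$ be the number of header chunks in the subtree of $u$, which is at most eight times the number of its leaves. Choose $\rho$ uniformly from $[0,\omega)$, and put
\[
\ell_u(k)=\left\lfloor\frac{\log Z_u(k)+\rho}\omega\right\rfloor-2-h_u,\qquad z_u(k)=\frac{Z_u(k)}{2^{\omega(\ell_u(k)+h_u)}}.
\]
Then $2^\omega<z_u(k)<2^{3\omega}$. Also $\ell_u(k)\ge0$, because every leaf has weight at least $11b$. Finally, let $\kappa_u=(1+1/n)^{s_u}\le e$, where $s_u$ is the number of nodes in the subtree.

\begin{claim}\label{cl:encode}
Given its weight $k<2n$, the content below $u$ can be encoded by the headers in its subtree, an array of $\ell_u(k)$ chunks, and a \emph{spill} that takes at most $\kappa_uz_u(k)$ values.
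\end{claim}

\begin{proof}
A leaf of weight $k$ has at most $(1+2^{1-v})Z_u(k)$ possible contents. The extra factor accounts for buckets with fewer than $11b$ records. Split the index of the content into $\ell_u(k)$ chunks and a spill. The spill takes at most $(1+2^{1-v})z_u(k)+1\le\kappa_uz_u(k)$ values.

Now let $u$ have children $1,\ldots,f$ of weights $k_1,\ldots,k_f$. Arrange the $s=\sum_i\ell_i(k_i)$ chunks of their arrays with an adapter, whose items are the pairs (child, index). The first $\ell_u(k)$ positions form the array of $u$, padded with zeros if necessary. It remains to encode the children's weights, their spills, and any surplus chunks.

Put $\kappa=\prod_i\kappa_i$. By Vandermonde's identity, the weight vectors with $s\ge\ell_u(k)$ contribute at most
\[
\sum_{k_1+\dots+k_f=k}\kappa\,2^{\omega(s-\ell_u(k))}\prod_iz_i(k_i)\le\kappa\,z_u(k)\,2^{4f\omega}
\]
possibilities. The other weight vectors contribute at most $(2n)^f\kappa\,2^{3f\omega}\le\kappa\,2^{4f\omega}$. Split the index among all possibilities into the header and a spill. The spill takes at most $\kappa(z_u(k)+2)\le\kappa_uz_u(k)$ values.
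\end{proof}

For a root $u$, put $n_u=nU_u/U$, and give it \emph{capacity} $k_u=\lceil(1+\eps/8)n_u\rceil\le U_u/2$. Its weight, spill, array and all headers below it fit in $\log Z_u(k_u)+O(w)$ bits. Summing over the roots,
\[
\sum_u\log Z_u(\lfloor n_u\rfloor)\le\OPT .
\]
Changing $k$ by one changes $\log Z_u(k)$ by at most $2v$. The total space is therefore at most
\[
\OPT+\eps nv/4+O\bigl(w+wn(\eps/B)^3\bigr)\le(1+\eps)\OPT,
\]
where we use $\eps\ge c_0B/n$.

\subsection{Operations}

An operation reads the headers on the path from a root to the bucket of its key. This reveals the weights and spills of all children of nodes on the path. Every array chunk of such a child lies either in a header on the path or in the array of the root. Its location follows from the known weights, so it can be accessed with $O(1)$ probes. The array of the bucket has $O(1)$ chunks in expectation. This gives the query bound.

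An update rewrites the chunks of the bucket and the headers on the path. It changes each weight on the path by at most one. Over the choice of $\rho$, each array length on the path changes with probability at most $2v/\omega=2/b$, and then only by one. By Claim~\ref{cl:adapter}, each node on the path relocates $O(1)$ chunks in expectation. A changed position in a child's array changes at most one position in its parent's array. The expected cost is therefore proportional to the height.

It remains to handle a root whose weight exceeds its capacity. For any fixed content, Chernoff bounds for sampling without replacement give the following, with probability $1-O(n^{-5})$.
\begin{itemize}
\item If at least $0.9n$ records are stored, every bucket holds at least $11b$ records, and every group holds at most $(1+\eps/8)n_u$.
\item Otherwise, every group holds at most $(0.9+\eps/8)n_u$ records. Rounding its buckets up to weight $11b$ adds at most $0.1n_u$.
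\end{itemize}
The bounds on groups are trivial if there is only one group, and otherwise use $\eps^2n_u=\Omega(B^3)$.

In the exceptional case, we set a flag and store the whole content in $\OPT+O(1)$ bits. An operation that starts or ends in this mode re-encodes everything with $O(n)$ probes. This adds $o(1)$ to the expected cost, and completes the proof of Lemma~\ref{lem:tree}.

\section{Discussions}

We close with the limits of these results.

\paragraph{Short values and small blocks.}
For small redundancy, the update-only bound needs $v\ge\log^2n$, because Claim~\ref{cl:outside} pays for addresses in full. For shorter values we bound updates and queries together. In particular, we do not settle the question of~\cite{LLYZ} about key-only dictionaries with unrestricted query time. When $B=O(1)$, part 2 of Theorem~\ref{thm:general} is weaker than the bound of~\cite{LLYZ} by a factor of $\log\log(n/R)$. Our matching construction requires $B\ge\log^2n$.

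\paragraph{Queries and computation.}
The log in Section~\ref{sec:upper} answers queries slowly, and both constructions use the free computation and randomness of the cell-probe model. Updates that cost $o(1)$ probes are known to force superconstant query time~\cite{VZ,IP}. Theorem~\ref{thm:main} shows what they force in space. It remains open whether these two constraints together describe the full trade-off among queries, updates and space.

\end{document}
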